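\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{{\mathcal K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cd}{{\,\cdot\,}}
\newcommand{\bdy}{{\partial\K}}
\newcommand{\ext}{{\R^n\backslash\K}}
\newcommand{\nor}{{\mathbf n}}

\begin{document}

\title[A short proof of global existence]
{A short proof of global existence for high dimensional quasilinear
wave equations exterior to star-shaped obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

This article gives a short proof of the theorem of Metcalfe and Sogge
\cite{MS4} on small global solutions of four dimensional quasilinear
wave equations outside a star-shaped obstacle. The difficulty in that
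theorem is that the nonlinearity involves the solution itself, whereas
energy methods control its derivatives. We resolve this with a decay
estimate whose forcing norm is exactly that of the localized energy
estimate. Both estimates are proved below by integrating by parts. We
quote only local existence, elliptic regularity, and the inequalities
of Sobolev and Hardy.

Here is the setting. Let $\K\subset\R^n$ be a compact obstacle with
smooth boundary that is star-shaped about the origin, so that
$x\cdot\nor\ge0$ on $\bdy$ for the unit normal $\nor$ pointing out of
$\K$. After a rescaling, $\K\subset\{|x|<1\}$. With
$\Box=\partial_t^2-\Delta$ and $u'=\partial u=(\partial_tu,\nabla u)$,
consider
\begin{equation}\label{equation}
\begin{cases}
\Box u=Q(u,u',u'')=A(u,u')+B^{\alpha\beta}(u,u')\partial_\alpha\partial_\beta u,
\quad (t,x)\in\R_+\times\ext,\\
u|_{\bdy}=0,\\
u(0,\cd)=f,\quad \partial_tu(0,\cd)=g.
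\end{cases}
\end{equation}
The functions $A$ and $B^{\alpha\beta}=B^{\beta\alpha}$ are smooth,
with $A=O(|u|^2+|u'|^2)$ and $B^{\alpha\beta}=O(|u|+|u'|)$ near the
origin. Repeated indices $\alpha,\beta,\gamma$ run from $0$ to $n$,
where $\partial_0=\partial_t$, and repeated indices $i,j$ run from $1$
to $n$. Smoothness on $\ext$ is understood up to the boundary.

The data and the equation determine every $\partial_t^ju(0,\cd)$. The
compatibility conditions of infinite order ask that all of these
functions vanish on $\bdy$; see \cite{KSS2}. Above four dimensions no
further hypothesis on $Q$ is needed.

\begin{theorem}[\cite{MS4}]\label{thm1}
Let $n\ge5$, let $\K$ and $Q$ be as above, and fix $R>0$. There exist
$\varepsilon_0>0$ and an integer $N$ with the following property. If
$f,g\in C^\infty(\ext)$ vanish for $|x|>R$, are compatible to infinite
order, and obey
\begin{equation}\label{small}
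\|f\|_{H^{N+1}(\ext)}+\|g\|_{H^N(\ext)}\le\varepsilon<\varepsilon_0,
\end{equation}
then \eqref{equation} has exactly one solution
$u\in C^\infty([0,\infty)\times\ext)$.
\end{theorem}

For $n=4$ and general $Q$, almost global existence is due to
H\"ormander \cite{Hormander} when there is no obstacle, and to Du,
Metcalfe, Sogge, and Zhou \cite{DMSZ} in the present setting.
H\"ormander also showed that solutions are global if $Q$ has no $u^2$
term, that is, if
\begin{equation}\label{restriction}
(\partial_u^2A)(0,0)=0.
\end{equation}
The main theorem of \cite{MS4} carries this over to exterior domains.

\begin{theorem}[\cite{MS4}]\label{thm2}
If $Q$ also satisfies \eqref{restriction}, then the statement of
Theorem \ref{thm1} holds for $n=4$.
\end{theorem}

The proof in \cite{MS4} controls $u'$ by the localized energy estimate
of \cite{MS}. To control $u$, it splits the solution away from the
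obstacle into three pieces and uses a different estimate for each.
These are the weighted Strichartz estimate of \cite{FW}, \cite{HMSSZ},
an estimate from \cite{DMSZ} for compactly supported forcing, and an
estimate for forcing in divergence form, which is reached by writing
$u\partial u=\frac12\partial(u^2)$. Metcalfe and Morgan \cite{MM}
extended the theorem to systems, where this identity is not available.
They retain the three estimates and add the scaling vector field and an
improved bound for derivatives inside the light cone.

None of this is needed. Let
\[
\|w\|_{LE}=\sup_{\lambda\ge1}\lambda^{-1/2}
\|w\|_{L^2(\{0\le t\le T,\ |x|<\lambda\})}.
\]
For $n=4$ and vanishing data, the two estimates that we use take the
form
\begin{align}
\|w'\|_{LE}+\|\la x\ra^{-1}w\|_{LE}
&\lesssim\|\la x\ra^{5/4}\Box w\|_{LE},\label{model1}\\
\sup_{t\le T,\ r\ge1}r^{5/4}\|w(t,r\cd)\|_{L^2(S^3)}
&\lesssim\|\la x\ra^{5/4}\Box w\|_{LE}.\label{model2}
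\end{align}
They close on each other, because
\[
\|\la x\ra^{5/4}u\,u'\|_{LE}\le\|\la x\ra^{5/4}u\|_{L^\infty}\|u'\|_{LE}.
\]
The only use of \eqref{restriction} is that each quadratic term has a
differentiated factor. We neither split the solution nor truncate $Q$,
and no Fourier analysis is involved.

The ingredients have a history. Estimate \eqref{model1} goes back to
Morawetz \cite{Mor1}, \cite{Mor2}. Our proof of it is that of
\cite{Sterbenz} and \cite{MS}, with a smoothed multiplier. Pairing it
with decay in $|x|$ is the idea of Keel, Smith, and Sogge \cite{KSS},
and we handle vector fields near the obstacle as in \cite{MS},
\cite{MSnull}. Estimate \eqref{model2} comes from the $r^p$-weighted
identity of Dafermos and Rodnianski \cite{DR}. Integrating its flux
along outgoing rays is a familiar way to obtain decay; see Yang
\cite{Yang}. The closest nonlinear applications are three dimensional:
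Facci and Metcalfe \cite{FM} treat the null condition, and Metcalfe and
Rhoads \cite{MR} prove almost global existence under
\eqref{restriction} with the help of ghost weights and the scaling
vector field. What we add is the observation that a weight which
changes its power at the point of observation puts the $LE$ norm on the
right side of \eqref{model2}, and that this suffices for Theorem
\ref{thm2}. A single power $r^p$ would leave a logarithmic loss.

\section{The main estimate on $\R_+\times\R^n$}

We write $x=r\omega$, $\la x\ra=(1+r^2)^{1/2}$,
$L^2_\omega=L^2(S^{n-1})$, and $S_T=[0,T]\times\R^n$. Implicit constants
never depend on $T$. In this section $n\ge4$, and $w\in C^\infty(S_T)$
is a compactly supported function such that
\begin{equation}\label{wclass}
w=0\ \text{ for } r\le1,\qquad
|w(0,x)|+|w'(0,x)|\le d\,\mathbf 1_{\{|x|\le R\}}.
\end{equation}
We begin with the estimate of \cite{DR}, for a general weight.

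\begin{lemma}\label{rp}
Let $\phi\in C^1([1,\infty))$ be positive, with
$\frac14\le r\phi'/\phi\le\frac32$, and put
\[
I=\phi(1)d^2+\int_{S_T}r\phi\,|\Box w|^2\,dx\,dt.
\]
For $0\le t_0\le T$ and $r_0\ge1$,
\begin{equation}\label{rpest}
r_0^{n-1}\|w(t_0,r_0\cd)\|_{L^2_\omega}^2\lesssim d^2+I\int_1^{r_0}\frac{dr}{\phi},
\qquad
\int_{S_T}r^{-3}\phi\,w^2\,dx\,dt\lesssim I,
\end{equation}
with constants depending only on $n$ and $R$.
\end{lemma}

\begin{proof}
Set $\psi=r^{(n-1)/2}w$, $G=r^{(n-1)/2}\Box w$,
$L=\partial_t+\partial_r$, and $c_n=(n-1)(n-3)/4>0$. Then
\[
(\partial_t-\partial_r)L\psi+r^{-2}(c_n-\Delta_\omega)\psi=G.
\]
Multiply by $2\phi L\psi$ and integrate over the sphere. In terms of
\[
e=\phi\|L\psi\|_{L^2_\omega}^2,\qquad
p=r^{-2}\phi\bigl(c_n\|\psi\|_{L^2_\omega}^2+\|\nabla_\omega\psi\|_{L^2_\omega}^2\bigr),
\]
the result is
\[
(\partial_t-\partial_r)e+Lp+\frac{\phi'}{\phi}e
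+\Bigl(\frac2r-\frac{\phi'}{\phi}\Bigr)p
=2\phi\int G\,L\psi\,d\omega
\le\frac{e}{4r}+4r\phi\|G\|_{L^2_\omega}^2.
\]
By the hypothesis on $\phi$,
\begin{equation}\label{rpdiv}
(\partial_t-\partial_r)e+Lp+\frac{p}{2r}\le4r\phi\|G\|_{L^2_\omega}^2.
\end{equation}
Both $e$ and $p$ vanish at $r=1$. Since $\phi(r)\le\phi(1)r^{3/2}$, we
also have $\int(e+p)(0,r)\,dr\lesssim\phi(1)d^2$. Integrating
\eqref{rpdiv} in $dr\,dt$ over $[0,T]\times[1,\infty)$ therefore gives
the second estimate.

For the first, integrate over $\{0\le t\le t_0,\ r\ge1,\ t-r\le
t_0-r_0\}$. The flux through $t=t_0$ is nonnegative. The remaining side
is the segment $\ell$ on which $t-r=t_0-r_0$ and
$\max(1,r_0-t_0)\le r\le r_0$. As $L$ is tangent to $\ell$, the flux
through it is $2\int_\ell e\,dr$, and so $\int_\ell e\,dr\lesssim I$.
The lower endpoint of $\ell$ lies on $r=1$ or on $t=0$, where
$\|\psi\|_{L^2_\omega}\lesssim d$. Hence
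\[
\|\psi(t_0,r_0\cd)\|_{L^2_\omega}
\lesssim d+\int_\ell\|L\psi\|_{L^2_\omega}\,dr
\le d+\Bigl(\int_\ell e\,dr\Bigr)^{1/2}\Bigl(\int_1^{r_0}\frac{dr}{\phi}\Bigr)^{1/2}.
\qedhere
\]
\end{proof}

Our source of decay follows by letting the weight depend on $r_0$.

\begin{proposition}\label{decay}
If $n=4$ and $w$ satisfies \eqref{wclass}, then
\[
\sup_{t\le T,\ r\ge1}r^{5/4}\|w(t,r\cd)\|_{L^2_\omega}
\lesssim d+\|\la x\ra^{5/4}\Box w\|_{LE}.
\]
\end{proposition}

\begin{proof}
Call the right side $H$. Fix $(t_0,r_0)$ and take
$\phi(r)=r^{3/4}(r+r_0)^{-1/2}$. Then $\frac14\le r\phi'/\phi\le\frac34$
and $\int_1^{r_0}\phi^{-1}dr\lesssim r_0^{3/4}$. The integral of
$|\Box w|^2$ over $\{2^j\le r\le2^{j+1}\}$ is $O(2^{-3j/2}H^2)$. Summing
separately over $2^j\le r_0$ and $2^j>r_0$, we find
\[
I\lesssim r_0^{-1/2}d^2+H^2\sum_{j\ge0}\frac{2^{j/4}}{(2^j+r_0)^{1/2}}
\lesssim r_0^{-1/4}H^2.
\]
Thus \eqref{rpest} gives
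$r_0^3\|w(t_0,r_0\cd)\|^2_{L^2_\omega}\lesssim r_0^{1/2}H^2$.
\end{proof}

\section{The main estimate on $\R_+\times\ext$}

We next prove the localized energy estimate for
$\Box_h=\Box+h^{\alpha\beta}\partial_\alpha\partial_\beta$, where
$h^{\alpha\beta}=h^{\beta\alpha}$ is smooth on
$S_T^\K=[0,T]\times\ext$. We abbreviate
\[
Dv=|v'|+\la x\ra^{-1}|v|.
\]
Summing over dyadic annuli shows that
\begin{equation}\label{dyadic}
\int_{S_T^\K}\la x\ra^{-5/4}|v_1v_2|\,dx\,dt\lesssim\|v_1\|_{LE}\|v_2\|_{LE}.
\end{equation}

\begin{proposition}\label{le}
Let $n\ge4$, and suppose that $|h|+|\partial h|\le\delta\la x\ra^{-5/4}$
with $\delta=\delta(n)>0$ small. If $v\in C^\infty(S_T^\K)$ vanishes on
$\bdy$ and for large $|x|$, then
\[
\|Dv\|_{LE}\lesssim\|v'(0,\cd)\|_{2}+\|\la x\ra^{5/4}\Box_hv\|_{LE}.
\]
\end{proposition}

\begin{proof}
Let $m=\operatorname{diag}(1,-1,\dots,-1)$ and $a=m+h$. For
$\lambda\ge1$, put
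\[
\rho=(r^2+\lambda^2)^{1/2},\qquad
X=X^\alpha\partial_\alpha=4\partial_t+\frac{x}{\rho}\cdot\nabla,\qquad
q=\frac{n-1}{2\rho},
\]
\[
J^\alpha=a^{\alpha\beta}\partial_\beta v\,(Xv+qv)
-\tfrac12X^\alpha a^{\beta\gamma}\partial_\beta v\,\partial_\gamma v
-\tfrac12m^{\alpha\beta}(\partial_\beta q)v^2.
\]
Differentiating gives
\begin{equation}\label{identity}
\partial_\alpha J^\alpha+P=(Xv+qv)\Box_hv+E,
\end{equation}
where
\begin{align*}
P&=(\partial_iX^j)\partial_iv\,\partial_jv
+\bigl(\tfrac12\partial_iX^i-q\bigr)\bigl((\partial_tv)^2-|\nabla v|^2\bigr)
-\tfrac12(\Delta q)v^2,\\
E&=\partial_\alpha(h^{\alpha\beta}X^\gamma)\partial_\beta v\,\partial_\gamma v
+\partial_\alpha(h^{\alpha\beta}qv)\partial_\beta v
-\tfrac12\partial_\alpha(X^\alpha h^{\beta\gamma})\partial_\beta v\,\partial_\gamma v.
\end{align*}
Uniformly in $\lambda$, the coefficients of $X$ and their first
derivatives are bounded, and $|q|+|\partial q|\lesssim\la x\ra^{-1}$.
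Hence $|Xv+qv|\lesssim Dv$ and $|E|\lesssim\delta\la x\ra^{-5/4}(Dv)^2$.

The matrix $\partial_iX^j=\rho^{-1}\delta_{ij}-\rho^{-3}x_ix_j$ is
bounded below by $\lambda^2\rho^{-3}$. Moreover
$\frac12\partial_iX^i-q=\frac12\lambda^2\rho^{-3}$ and
$-\Delta\rho^{-1}=n\rho^{-3}-3r^2\rho^{-5}\ge\rho^{-3}$. It follows that
\begin{equation}\label{bulk}
P\ge\tfrac12\rho^{-3}\bigl(\lambda^2|v'|^2+v^2\bigr).
\end{equation}

Two kinds of boundary terms arise when \eqref{identity} is integrated
over $S_T^\K$. On a time slice,
\[
J^0=2|v'|^2+\partial_tv\,(\rho^{-1}x\cdot\nabla v+qv)+O(\delta(Dv)^2).
\]
Hardy's inequality $\|v/r\|_2\le\frac2{n-2}\|\nabla v\|_2$, applied to
the extension of $v$ by zero, gives $\|qv\|_2\le\frac32\|\nabla v\|_2$.
The integral of the middle term is thus at most $\frac54\|v'\|_2^2$ in
absolute value, and $0\le\int J^0dx\lesssim\|v'\|_2^2$ for small
$\delta$. On $\bdy$ we have $v=\partial_tv=0$ and
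$\nabla v=(\partial_\nor v)\nor$, so the flux leaving $\ext$ is
\[
-J^i\nor_i=-\frac{x\cdot\nor}{2\rho}\,a^{ij}\nor_i\nor_j(\partial_\nor v)^2\ge0.
\]
We drop this flux and the term at $t=T$. By \eqref{dyadic},
\[
\int_{S_T^\K}P\,dx\,dt\lesssim\|v'(0,\cd)\|_2^2
+\|\la x\ra^{5/4}\Box_hv\|_{LE}\|Dv\|_{LE}+\delta\|Dv\|_{LE}^2.
\]
By \eqref{bulk}, the supremum of the left side over $\lambda\ge1$
controls $\|v'\|_{LE}^2$. The value $\lambda=1$ controls
$\int\la x\ra^{-3}v^2\,dx\,dt$, and with it $\|\la x\ra^{-1}v\|_{LE}^2$.
The factors $\|Dv\|_{LE}$ on the right can now be absorbed.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{main}

We use the standard local theory for \eqref{equation} in the following
form, in any dimension. See \cite{ST}, \cite{Koch}, and
\cite[\S9]{KSS2}. There are $c>0$ and an integer $s\ge2$ such that
smooth compatible data with bounded support, small in
$C^s\times C^{s-1}$, have a smooth solution with $|u|+|u'|<2c$ on a
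maximal interval $[0,T_*)$. It is the only smooth solution there, and
it has bounded support on $[0,T]$ for each $T<T_*$. Finally,
$T_*=\infty$ if $\sum_{|\mu|\le s}|\partial^\mu u|\le c$ on all of
$[0,T_*)\times\ext$.

Let $n=4$, fix $k\ge\max(8,s+2)$, and take $N=k+n+1$. By \eqref{small}
and Sobolev embedding, $(f,g)$ is $O(\varepsilon)$ in
$C^{k+2}\times C^{k+1}$. Solving the equation for $\partial_t^2u$ and
differentiating repeatedly, we get
\begin{equation}\label{data}
|\partial^\mu u(0,x)|\lesssim\varepsilon\,\mathbf 1_{\{|x|\le R\}},
\qquad|\mu|\le k+2.
\end{equation}

The symbol $Z^\mu$ denotes any product of $|\mu|$ of the vector fields
$\partial_\alpha$ and $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. These
commute with $\Box$, and each $[Z,\partial_\alpha]$ is a constant
linear combination of the $\partial_\beta$. We let $W$ range over the
operators $\partial^\sigma Z^\mu$ with $|\sigma|\le1$ and $|\mu|\le k$,
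and we set $U=\sum_WD(Wu)$. For $r\le2$, $U$ is comparable to
$\sum_{|\mu|\le k+2}|\partial^\mu u|$. For $T<T_*$, define
\begin{equation}\label{M}
M=M(T)=\varepsilon+\|U\|_{LE}
+\sum_{|\mu|\le k}\,\sup_{t\le T,\ r\ge2}r^{5/4}\|Z^\mu u(t,r\cd)\|_{L^2_\omega}.
\end{equation}
In four steps we show that, for constants $\eta\in(0,1)$ and $C_0$
independent of $T$ and $\varepsilon$,
\begin{equation}\label{goal}
M\le\eta\quad\Longrightarrow\quad M\le C_0(\varepsilon+M^2).
\end{equation}

\medskip
\noindent\emph{Step 1: Pointwise bounds.} We claim that
\begin{equation}\label{pointwise}
|Z^\mu u|\lesssim M\la x\ra^{-5/4}\quad\text{on }S_T^\K,\qquad|\mu|\le k-2.
\end{equation}
For $r\ge2$, this is the embedding $H^2(S^3)\subset L^\infty$. For
$r\le2$, integrate $\partial_t(\partial^\nu u)^2$ and use \eqref{data}
to see that
\[
\|\partial^\nu u(t,\cd)\|^2_{L^2(r<2)}\lesssim\varepsilon^2+\|U\|_{LE}^2,
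\qquad|\nu|\le k+1.
\]
Then apply the four dimensional embedding $H^3\subset L^\infty$.

From now on $h^{\alpha\beta}=-B^{\alpha\beta}(u,u')$. By
\eqref{pointwise}, $|h|+|\partial h|\lesssim M\la x\ra^{-5/4}$. We fix
$\eta$ so small that Proposition \ref{le} applies.

\medskip
\noindent\emph{Step 2: The nonlinearity.} We claim that
\begin{equation}\label{nonlinear}
\sum_W\|\la x\ra^{5/4}\Box_hWu\|_{LE}
+\sum_{|\mu|\le k}\|\la x\ra^{5/4}\Box Z^\mu u\|_{LE}\lesssim M^2.
\end{equation}
Since $|(\Box-\Box_h)Z^\mu u|\lesssim M\la x\ra^{-5/4}U$ for
$|\mu|\le k$, only the first sum needs attention.

By Taylor's theorem and \eqref{restriction}, $Q$ is a sum of smooth
functions of $(u,u')$ multiplied by
\[
u^3,\qquad u\,\partial u,\qquad\partial u\,\partial u,\qquad
u\,\partial^2u,\qquad\partial u\,\partial^2u.
\]
Expand
$\Box_hWu=WQ-B^{\alpha\beta}\partial_\alpha\partial_\beta Wu$ by the
product and chain rules. The term in which all of $W$ falls on
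$\partial^2u$ cancels, up to
$B^{\alpha\beta}[W,\partial_\alpha\partial_\beta]u$. After derivatives
are commuted to the left, what remains is a finite sum of terms
\begin{equation}\label{terms}
b(u,u')\,w_1\cdots w_l,\qquad
w_i=\partial^{\sigma_i}Z^{\mu_i}u,\quad|\sigma_i|\le2,\quad|\mu_i|\le k,
\end{equation}
with $b$ smooth and $l\ge2$. If $l=2$, then $\sigma_1$ and $\sigma_2$
are not both zero. The orders $|\sigma_i|+|\mu_i|$ of any two factors
add up to at most $k+4$, of which $k+1$ come from $W$ and three from
$Q$. Let $w_1$ have the highest order. Every other factor then has
order at most $k/2+2\le k-2$, and so is $O(M\la x\ra^{-5/4})$ by
\eqref{pointwise}.

If $\sigma_1\ne0$ or $r\le2$, then $|w_1|\lesssim U$. If $l\ge3$, then
$|w_1w_3|\lesssim\la x\ra^{-1}|w_1|\lesssim U$. In these cases the term
is $O(M\la x\ra^{-5/4}U)$. The remaining case is $l=2$, $\sigma_1=0$,
$r\ge2$. Here $\sigma_2\neq0$ and $|\mu_2|+2\le k$, so \eqref{M} and
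Sobolev embedding on $S^3$ give
\[
\|w_1w_2\|_{L^2_\omega}
\lesssim\|w_1\|_{L^2_\omega}\sum_{|\nu|\le2}\|\Omega^\nu w_2\|_{L^2_\omega}
\lesssim Mr^{-5/4}\|U\|_{L^2_\omega}.
\]
As $\|U\|_{LE}\le M$, this proves \eqref{nonlinear}.

\medskip
\noindent\emph{Step 3: Near the obstacle.} Let
$\mathcal O_\lambda=\{x\notin\K:|x|<\lambda\}$. We show by induction on
$l$ that, for each fixed $\lambda\ge2$,
\begin{equation}\label{induct}
\|\partial_t^ju\|_{L^2([0,T];H^l(\mathcal O_\lambda))}
\lesssim_\lambda\varepsilon+M^2,\qquad j+l\le k+2.
\end{equation}
For $j\le k+1$, the function $\partial_t^ju$ is of the form $Wu$ and
vanishes on $\bdy$. Proposition \ref{le}, \eqref{data}, and
\eqref{nonlinear} thus give the cases $l=0,1$. For $l\ge2$, we use the
regularity estimate for the Dirichlet problem \cite[\S6.3]{Evans}.
Applied to a cutoff of a function $v$ that vanishes on $\bdy$, it reads
\[
\|v\|_{H^l(\mathcal O_\lambda)}\lesssim_\lambda
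\|\Delta v\|_{H^{l-2}(\mathcal O_{\lambda+1})}+\|v\|_{H^{l-1}(\mathcal O_{\lambda+1})}.
\]
Take $v=\partial_t^ju$, for which
$\Delta v=\partial_t^{j+2}u-\Box\partial_t^ju$. Since $j+l-2\le k$, the
contribution of $\Box\partial_t^ju$ is bounded by \eqref{nonlinear}.
The other two terms are covered by the inductive hypothesis. This
proves \eqref{induct}, and in particular
\begin{equation}\label{near}
\|U\|_{L^2([0,T]\times\mathcal O_2)}\lesssim\varepsilon+M^2.
\end{equation}

\medskip
\noindent\emph{Step 4: Away from the obstacle.} Fix
$\chi\in C^\infty(\R^n)$ with $\chi=0$ for $r\le1$ and $\chi=1$ for
$r\ge2$. The commutators $[\Box_h,\chi]Wu$ and $[\Box,\chi]Z^\mu u$,
$|\mu|\le k$, are $O(U)$ and are supported in $1\le r\le2$. By
\eqref{nonlinear} and \eqref{near},
\[
\|\la x\ra^{5/4}\Box_h(\chi Wu)\|_{LE}
+\|\la x\ra^{5/4}\Box(\chi Z^\mu u)\|_{LE}\lesssim\varepsilon+M^2.
\]
The data of these functions are controlled by \eqref{data}.
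Proposition \ref{le} for $\chi Wu$, together with \eqref{near}, gives
$\|U\|_{LE}\lesssim\varepsilon+M^2$. Proposition \ref{decay} for
$\chi Z^\mu u$ gives the same bound for the last term of \eqref{M}.
This proves \eqref{goal}.

\medskip
To finish, note that $M(T)$ is continuous on $[0,T_*)$. By
\eqref{data}, we may enlarge $C_0$ so that $M(0)\le C_0\varepsilon$.
For small $\varepsilon$, \eqref{goal} improves the bound
$M\le3C_0\varepsilon$ to $M\le2C_0\varepsilon$, so the latter holds for
all $T<T_*$. Then \eqref{pointwise} gives
$\sum_{|\mu|\le s}|\partial^\mu u|\lesssim\varepsilon$, and the local
theory yields $T_*=\infty$.\qed

\section{Proof of Theorem \ref{thm1}}

When $n\ge5$, the term $u^2$ is allowed, and a single power of $r$
serves as the weight. With $\phi=r^{3/2}$ we have
$\int_1^\infty\phi^{-1}dr<\infty$. Since $(n-1)/2\ge2$, Lemma \ref{rp}
gives
\begin{equation}\label{decay5}
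\sup_{t\le T,\ r\ge1}r^2\|w(t,r\cd)\|_{L^2_\omega}+\|r^{-3/4}w\|_{L^2(S_T)}
\lesssim d+\|\la x\ra^{5/4}\Box w\|_{L^2(S_T)}.
\end{equation}
Fix $k\ge\max(2n+4,s+n)$ and $N=k+n+1$, so that \eqref{data} holds. We
keep the notation of Section \ref{main}, but replace \eqref{M} by
\[
M=\varepsilon+\|U\|_{LE}+\sum_{|\mu|\le k}
\Bigl(\sup_{t\le T,\ r\ge2}r^2\|Z^\mu u(t,r\cd)\|_{L^2_\omega}
+\|r^{-3/4}Z^\mu u\|_{L^2([0,T]\times\{r\ge2\})}\Bigr).
\]

With the embedding $H^n\subset L^\infty$ on $S^{n-1}$ and on
$\mathcal O_2$, Step 1 gives $|Z^\mu u|\lesssim M\la x\ra^{-2}$ for
$|\mu|\le k-n$. The expansion \eqref{terms} remains valid, although
both factors of a quadratic term may now be undifferentiated. Because
$k/2+2\le k-n$, each of its terms is $O(M\la x\ra^{-2}V)$, where
\[
V=U+\sum_{|\mu|\le k}|Z^\mu u|.
\]
The same is true of $(\Box-\Box_h)Z^\mu u$. By \eqref{dyadic} and the
definition of $M$, we have $\|\la x\ra^{-3/4}V\|_{L^2(S_T^\K)}\lesssim
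M$. Hence \eqref{nonlinear} holds even with the larger norm
$L^2(S_T^\K)$ in place of $LE$. Step 3 is unchanged. In Step 4 we now
obtain
$\|\la x\ra^{5/4}\Box(\chi Z^\mu u)\|_{L^2(S_T)}\lesssim\varepsilon+M^2$,
and we use \eqref{decay5} in place of Proposition \ref{decay}. This
gives \eqref{goal}, and the same continuity argument completes the
proof.\qed

\begin{thebibliography}{99}

\bibitem{DR} M. Dafermos and I. Rodnianski: {\em A new physical-space
approach to decay for the wave equation with applications to black hole
spacetimes}. XVIth International Congress on Mathematical Physics,
World Scientific, 2010, 421--432. arXiv:0910.4957.

\bibitem{DMSZ} Y. Du, J. Metcalfe, C. D. Sogge, and Y. Zhou: {\em
Concerning the Strauss conjecture and almost global existence for
nonlinear Dirichlet-wave equations in $4$-dimensions}. Comm. Partial
Differential Equations {\bf 33} (2008), 1487--1506.

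\bibitem{Evans} L. C. Evans: {\em Partial differential equations}.
Second edition, American Mathematical Society, 2010.

\bibitem{FM} M. Facci and J. Metcalfe: {\em Global existence for
quasilinear wave equations satisfying the null condition}.
arXiv:2208.12659.

\bibitem{FW} D. Fang and C. Wang: {\em Weighted Strichartz estimates
with angular regularity and their applications}. arXiv:0802.0058.

\bibitem{HMSSZ} K. Hidano, J. Metcalfe, H. F. Smith, C. D. Sogge, and
Y. Zhou: {\em On abstract Strichartz estimates and the Strauss
conjecture for nontrapping obstacles}. Trans. Amer. Math. Soc. {\bf 362}
(2010), 2789--2809.

\bibitem{Hormander} L. H\"ormander: {\em On the fully nonlinear Cauchy
problem with small data. II}. Microlocal analysis and nonlinear waves,
IMA Vol. Math. Appl. {\bf 30}, Springer, 1991, 51--81.

\bibitem{KSS} M. Keel, H. F. Smith, and C. D. Sogge: {\em Almost global
existence for some semilinear wave equations}. J. Anal. Math. {\bf 87}
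(2002), 265--279.

\bibitem{KSS2} M. Keel, H. F. Smith, and C. D. Sogge: {\em Global
existence for a quasilinear wave equation outside of star-shaped
domains}. J. Funct. Anal. {\bf 189} (2002), 155--226.

\bibitem{Koch} H. Koch: {\em Mixed problems for fully nonlinear
hyperbolic equations}. Math. Z. {\bf 214} (1993), 9--42.

\bibitem{MM} J. Metcalfe and K. Morgan: {\em Global existence for
systems of quasilinear wave equations in $(1+4)$-dimensions}.
arXiv:1812.11956.

\bibitem{MR} J. Metcalfe and T. Rhoads: {\em Long-time existence for
systems of quasilinear wave equations}. arXiv:2203.08599.

\bibitem{MS} J. Metcalfe and C. D. Sogge: {\em Long time existence of
quasilinear wave equations exterior to star-shaped obstacles via energy
methods}. SIAM J. Math. Anal. {\bf 38} (2006), 188--209.

\bibitem{MSnull} J. Metcalfe and C. D. Sogge: {\em Global existence of
null-form wave equations in exterior domains}. Math. Z. {\bf 256}
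(2007), 521--549.

\bibitem{MS4} J. Metcalfe and C. D. Sogge: {\em Global existence for
high dimensional quasilinear wave equations exterior to star-shaped
obstacles}. arXiv:0910.0433.

\bibitem{Mor1} C. S. Morawetz: {\em The decay of solutions of the
exterior initial-boundary value problem for the wave equation}. Comm.
Pure Appl. Math. {\bf 14} (1961), 561--568.

\bibitem{Mor2} C. S. Morawetz: {\em Time decay for the nonlinear
Klein-Gordon equation}. Proc. Roy. Soc. London Ser. A {\bf 306} (1968),
291--296.

\bibitem{ST} Y. Shibata and Y. Tsutsumi: {\em Local existence of
solution for the initial boundary value problem of fully nonlinear wave
equation}. Nonlinear Anal. {\bf 11} (1987), 335--365.

\bibitem{Sterbenz} J. Sterbenz: {\em Angular regularity and Strichartz
estimates for the wave equation}. With an appendix by I. Rodnianski.
Int. Math. Res. Not. (2005), 187--231.

\bibitem{Yang} S. Yang: {\em Global solutions of nonlinear wave
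equations in time dependent inhomogeneous media}. Arch. Ration. Mech.
Anal. {\bf 209} (2013), 683--728.

\end{thebibliography}
\end{document}
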